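\documentclass[a4paper,10pt,twoside]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\def\bbA{\mathbb{A}}\def\bbF{\mathbb{F}}\def\bbG{\mathbb{G}}
\def\bbQ{\mathbb{Q}}\def\bbT{\mathbb{T}}\def\bbZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\sL{\mathscr{L}}
\def\bfG{\mathbf{G}}\def\bfL{\mathbf{L}}\def\bfT{\mathbf{T}}
\def\hG{\widehat{\mathbf{G}}}\def\hL{\widehat{\mathbf{L}}}\def\hT{\widehat{\mathbf{T}}}
\def\Fbar{\overline{\mathbb{F}}_p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\sort}{sort}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\newtheorem*{MainTh}{Theorem}
\swapnumbers
\newtheorem{Th}[subsubsection]{Theorem}
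\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}
\newtheorem{Pt}[subsubsection]{}

\title{\textbf{Galois parameters for the center of the\\
pro-$p$ Iwahori Hecke algebra of $GL_n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field with residue field $\bbF_q$, and let $Z$ be the center of the
pro-$p$-Iwahori Hecke algebra of $GL_n(F)$ over $\bbF_q$. We give a short proof of Schmidt's
theorem attaching $n$-dimensional mod $p$ Galois representations to the points of the Levi strata
of $\Spec Z$. The proof needs neither the Vinberg monoid nor Deligne--Lusztig pairs. It also removes
the genericity condition and the assumption that $F/\bbQ_p$ is unramified.
\end{abstract}

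\tableofcontents

\section{Introduction}

Let $F/\bbQ_p$ be a finite extension with residue field $\bbF_q$, and let $\bfG=GL_n$. Write
$\cH$ for the pro-$p$-Iwahori Hecke algebra of $\bfG(F)$ over $\bbF_q$, $Z$ for its center, and
$\Xi=\Spec Z$. For $n=2$ and $p$ odd, P\'epin and Schmidt \cite{PS20,PS25} defined for each central
character $\zeta$ a morphism
$$\sL_\zeta:\Xi_\zeta\longrightarrow X(q)_\zeta$$
to a chain of projective lines, whose points are the semisimple two-dimensional mod $p$ Galois
representations with a fixed determinant. It interpolates the correspondences of Breuil \cite{Br03}
and Gro{\ss}e-Kl\"onne \cite{GK20}, and Dupr\'e \cite{D26} has used it to compare singularity
categories.

\vskip5pt
Schmidt \cite{S26} carried this over to $GL_n$, one stratum at a time. The scheme $\Xi$ has a stratum
$\Xi_\bfL$ for each standard Levi subgroup $\bfL$. It is a finite union of tori, and
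$W(\bfL)=N_\bfG(\bfL)/\bfL$ acts on it by a dot action. On the Galois side there is an affine scheme
$X_{[\hL]}$. Its regular part $X^\reg_{[\hL]}$ classifies the semisimple representations whose
irreducible summands have the block sizes of $\bfL$ as their dimensions. One chooses a weight
$\mu\in\bbZ^n$ representing each component of $\Xi_\bfL$. The components for which the dot orbit of
$\mu$ consists of chosen weights form the generic part $\Xi_{\bfL,\gen}$. Schmidt's morphism sends
such a component to the Coxeter inertial type of $\mu+\rho$, where $\rho=(n-1,\dots,1,0)$; the
formula is \eqref{eq_tau} below. We prove the following form of the main theorem of \cite{S26}.

\begin{MainTh}
Let $F/\bbQ_p$ be any finite extension and $\bfL\subset GL_n$ a standard Levi subgroup.

\vskip3pt
{\rm (i)} For every choice of representatives, formula \eqref{eq_tau} defines a morphism of affine
$\bbF_q$-schemes $\Xi_{\bfL,\gen}\to X_{[\hL]}$ which is constant on $W(\bfL)$-orbits. It extends to a
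morphism on all of $\Xi_\bfL$ with the same property. For the standard choice of \ref{lem_lift}, every
component is generic.

\vskip3pt
{\rm (ii)} Suppose that all blocks of $\bfL$ have size at most $2$, as is the case when $n=2$. For
the standard choice, the morphism induces an isomorphism
$$\Xi_\bfL/W(\bfL)\iso X^\reg_{[\hL]}.$$
If $n=2$ and $p$ is odd, then the $\zeta$-part of $\Xi_\bfL\to X^\reg_{[\hL]}$ is the restriction of
$\sL_\zeta$ to the stratum.
\end{MainTh}

In the introduction of \cite{S26} the target in (ii) is printed as $X_{[\hL]}$, whereas section 4.5 of
that paper has $X^\reg_{[\hL]}$. The second reading is the correct one, by a count of components
(\ref{rem_sharp}). The restriction to odd $p$ occurs only because \cite{PS25} defines $\sL_\zeta$ in
that case.

\vskip5pt
The proof in \cite{S26} finds the strata in the special fibre of the Vinberg monoid of the dual
group, by means of a generic Bernstein isomorphism. It reaches inertial types through Jantzen's
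parametrization of Deligne--Lusztig pairs, and it treats $GL_2$ by a list of cases. We replace these
steps by three observations.

First, an element of $Z$ is determined by its antidominant Bernstein coefficients. This makes $Z$ an
explicit subring of a ring of Laurent polynomials, in which the strata can be read off. Second, after
a translation which is constant on each block, the dot action simply permutes the blocks. A rule
applied to each block separately is then equivariant, with no genericity condition. Third, a residue
modulo $q^2-1$ has two digits in base $q$, and Frobenius exchanges them. Adding $\rho=(1,0)$ to a
decreasing pair of integers in $[0,q-2]$ gives each pair of distinct digits exactly once. This is the
isomorphism in (ii).

\vskip5pt
The structure theory that we quote is Vign\'eras' description of $Z$ (\ref{th_vigneras}), on which
\cite{S26} also rests. For the last sentence of (ii) we need the definition of $\sL_\zeta$, which we
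use in the form stated in \ref{pt_PS}. No result of \cite{S26} enters the proofs.

Several ideas come from elsewhere. The stratification, the dot action and the formula for the
morphism are Schmidt's, and the formula goes back to Jantzen \cite{J81} and Herzig \cite{H09}. That
$w\rho-\rho$ is constant on blocks is noted in \cite[4.3]{S26}. Our description of $Z$ extends
Ollivier's identification of a subring of $Z$ with the monoid algebra of a Weyl chamber \cite{O14}.
Labelling characters of level two by two distinct digits is the normalization in Serre's weight recipe
\cite[2.2]{Se87}. The results of \cite{S26} on the Vinberg monoid of a general split group are not
part of the theorem, and we do not reprove them.

\vskip5pt
Section 2 introduces the subring and computes its strata. Section 3 describes $X_{[\hL]}$. The
morphism is constructed in section 4. In section 5 we identify the subring with $Z$ and make the
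comparison with $\sL_\zeta$.

\section{The Satake scheme}

Put $\Lambda=\bbZ^n$ and $A=\bbZ/(q-1)\bbZ$. The group $W=S_n$ permutes the coordinates of $\Lambda$
and of $A^n$. Let $R$ be the ring of functions $A^n\to\bbF_q$. Finite sets are regarded as constant
$\bbF_q$-schemes, so that $\Spec R=A^n$.

\subsection{Definition}

\begin{Pt}
Call $\lambda\in\Lambda$ \emph{antidominant} if $\lambda_1\le\dots\le\lambda_n$, and let $\Lambda^-$ be
the monoid of such weights. The stabilizer $W_\lambda$ of $\lambda\in\Lambda^-$ is generated by the
transpositions $(d,d+1)$ with $\lambda_d=\lambda_{d+1}$. Hence
$W_{\lambda+\lambda'}=W_\lambda\cap W_{\lambda'}$ for $\lambda,\lambda'\in\Lambda^-$, and
$$B:=\bigoplus_{\lambda\in\Lambda^-}R^{W_\lambda}e^\lambda$$
is a subring of the Laurent polynomial ring $R[\Lambda]$. We set $S:=\Spec B$.

For $0\le d<n$ let $\nu_d=(0,\dots,0,1,\dots,1)$, with $d$ zeros, and put $\theta_d=e^{\nu_d}\in B$. The
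element $\theta_0$ is a unit.
\end{Pt}

\subsection{The strata}

\begin{Pt}
From now on $\bfL=GL_{n_1}\times\dots\times GL_{n_k}$ is a standard Levi subgroup, and $\hL$ is its
dual. It cuts $\{1,\dots,n\}$ into $k$ consecutive blocks, and $v^{(i)}$ denotes the $i$-th block of a
vector $v$. Put
$$W_\bfL=S_{n_1}\times\dots\times S_{n_k},\qquad D=\{n_1+\dots+n_i:1\le i<k\}.$$
Let $S_{\hL}\subset S$ be the reduced locally closed subscheme on which $\theta_d\neq0$ for $d\in D$ and
$\theta_d=0$ for the other $d\in\{1,\dots,n-1\}$. As $\bfL$ varies, these subschemes partition $S$.
Finally, let $z_i=e^\lambda$, where $\lambda$ is $1$ on the $i$-th block and $0$ elsewhere.
\end{Pt}

\begin{Prop}\label{prop_strata}
One has $S_{\hL}=(A^n/W_\bfL)\times\bbG_m^k$, with coordinates $z_1,\dots,z_k$ on the second factor.
\end{Prop}

\begin{proof}
Let $\beta=\sum_{d\in D}\nu_d$ and let $N$ be large. A weight $\lambda+N\beta$ is antidominant if and
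only if each block of $\lambda$ is, and its stabilizer is then $W_\lambda\cap W_\bfL$. So inverting the
$\theta_d$ with $d\in D$ turns $B$ into
$$B'=\bigoplus_\lambda R^{W_\lambda\cap W_\bfL}e^\lambda,$$
where $\lambda$ runs over the weights with antidominant blocks. The summands for which some block of
$\lambda$ is not constant form an ideal $J$. It contains the $\theta_d$ with $d\notin D$, $d\ge1$, and
$$B'/J=R^{W_\bfL}[z_1^{\pm1},\dots,z_k^{\pm1}]$$
is reduced. Let $fe^\lambda$ lie in one of the summands of $J$, say with $\lambda_d<\lambda_{d+1}$ and
$d\notin D$. Then $2\lambda-\nu_d$ has antidominant blocks, and the same stabilizer in $W_\bfL$ as
$\lambda$. Therefore $(fe^\lambda)^2=\theta_d\cdot f^2e^{2\lambda-\nu_d}\in\theta_dB'$. Thus $J$ is the
radical of the ideal generated by these $\theta_d$, and $S_{\hL}=\Spec B'/J$.
\end{proof}

\section{Tame Galois representations}

Let $\cG={\rm Gal}(\overline F/F)$, with inertia group $I$, and fix an arithmetic Frobenius element
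$\varphi\in\cG$. The tame quotient of $I$ is $\varprojlim_m\bbF_{q^m}^\times$, and conjugation by
$\varphi$ raises it to the $q$-th power. Let $\omega_m:I\to\bbF_{q^m}^\times$ be the projection. The
character $\omega:=\omega_1=\omega_m^{1+q+\dots+q^{m-1}}$ is extended to $\cG$ by $\omega(\varphi)=1$.
Representations are continuous, with coefficients in $\Fbar$.

\subsection{Irreducible representations}

\begin{Pt}\label{pt_V}
Let $Y_m$ be the set of orbits $[h]$ of multiplication by $q$ on $\bbZ/(q^m-1)\bbZ$, and let $Y_m^\reg$
be the set of orbits with $m$ elements. For $h\in\bbZ$ and $z\in\Fbar^\times$, let $V_m(h,z)$ be the
representation with basis $e_0,\dots,e_{m-1}$ in which $I$ acts on $e_j$ by $\omega_m^{q^jh}$ and
$$\varphi e_j=e_{j-1}\quad(j\ge1),\qquad \varphi e_0=(-1)^{m-1}z\,e_{m-1}.$$
Its determinant is $\omega^h$ on $I$ and $z$ on $\varphi$. Starting the basis at $\varphi^{-1}e_0$
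shows that its isomorphism class depends only on $[h]$ and $z$. If $\eta$ is the character with
$\eta|_I=\omega^c$ and $\eta(\varphi)=u$, then rescaling the basis gives
\begin{equation}\label{eq_twist}
V_m(h,z)\otimes\eta\simeq V_m\big(h+c(1+q+\dots+q^{m-1}),\,u^mz\big).
\end{equation}
The next lemma is classical.
\end{Pt}

\begin{Lem}\label{lem_irr}
The map $([h],z)\mapsto V_m(h,z)$ is a bijection from $Y_m^\reg\times\Fbar^\times$ to the set of
isomorphism classes of irreducible representations of dimension $m$.
\end{Lem}

\begin{proof}
If $[h]$ is regular, the characters of $I$ in $V_m(h,z)$ are distinct and $\varphi$ permutes them
transitively. So $V_m(h,z)$ is irreducible. These characters and the determinant give back $[h]$ and
$z$.

Conversely, let $V$ be irreducible. Wild inertia is a normal pro-$p$ subgroup, so it acts trivially,
and $V|_I$ is a sum of characters. Take one of them, and let $m$ be the size of its orbit under the
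$q$-th power. It equals $\omega_m^h$ with $[h]$ regular. Its eigenspace contains an eigenvector $e_0$
of $\varphi^m$. The vectors $e_j=\varphi^{-j}e_0$, $0\le j<m$, span a subrepresentation $V_m(h,z)$,
which must be $V$.
\end{proof}

\subsection{Representations with values in Levi subgroups}

We identify $W(\bfL)$ with the group of $w\in W$ which map each block increasingly onto a block.

\begin{Def}
Put
$$X_{\hL}=\prod_{i=1}^kY_{n_i}\times\bbG_m^k,\qquad
X^\reg_{\hL}=\prod_{i=1}^kY^\reg_{n_i}\times\bbG_m^k.$$
The group $W(\bfL)$ acts on both by permuting the indices $i$. The quotients are the affine
$\bbF_q$-schemes $X_{[\hL]}$ and $X^\reg_{[\hL]}$.
\end{Def}

\begin{Pt}
To a geometric point $(([h_i])_i,(z_i)_i)$ we attach $\bigoplus_iV_{n_i}(h_i,z_i)$. By \ref{lem_irr},
this identifies $X^\reg_{[\hL]}(\Fbar)$ with the set of classes of semisimple representations whose
irreducible summands have dimensions $n_1,\dots,n_k$.

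These are the schemes of \cite[3.4]{S26}. The components there are indexed by the tame inertial types
on which Frobenius acts through a Coxeter element of $W_\bfL$. On a block of size $m$ such a type is, up
to order, $(\psi,\psi^q,\dots,\psi^{q^{m-1}})$ with $\psi^{q^m}=\psi$. So $\psi=\omega_m^h$, and the type
amounts to the orbit $[h]$. The coordinate $z_i$ is the determinant of $\varphi$ on the $i$-th block.
\end{Pt}

\section{Galois parametrization of the strata}

\subsection{The dot action}

\begin{Pt}
The dot action of $W(\bfL)$ on $\Lambda$ and on $A^n$ is $w\bullet\mu=w(\mu+\rho)-\rho$. Write
$$\rho=\rho_\bfL+\delta,\qquad \rho_\bfL^{(i)}=(n_i-1,\dots,1,0).$$
Then $\delta$ is constant on each block, so $W_\bfL$ fixes $\delta$, while $W(\bfL)$ fixes $\rho_\bfL$.
Consequently
\begin{equation}\label{eq_shift}
w\bullet\mu+\delta=w(\mu+\delta)\qquad(w\in W(\bfL)).
\end{equation}
Since $W(\bfL)$ normalizes $W_\bfL$, the dot action passes to $A^n/W_\bfL$. We let $W(\bfL)$ act on
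$S_{\hL}=(A^n/W_\bfL)\times\bbG_m^k$ by the dot action on the first factor and by permuting the $z_i$.
\end{Pt}

\begin{Pt}
A \emph{choice of representatives} is a section $\sigma$ of the reduction map $\Lambda\to A^n/W_\bfL$.
This includes all the choices considered in \cite[4.3]{S26}. A class $a$ is \emph{generic} for $\sigma$
if $W(\bfL)\bullet\sigma(a)$ lies in the image of $\sigma$. As $w\bullet\sigma(a)$ reduces to
$w\bullet a$, this says that
\begin{equation}\label{eq_gen}
\sigma(w\bullet a)=w\bullet\sigma(a)\qquad\text{for all }w\in W(\bfL).
\end{equation}
In particular the generic classes form a $W(\bfL)$-stable set. The components which they index make up
$S_{\hL,\gen}$.

For $b\in A^n/W_\bfL$, let $\sort(b)\in\Lambda$ be the unique representative of $b$ with entries in
$[0,q-2]$ which is weakly decreasing on each block.
\end{Pt}

\begin{Lem}\label{lem_lift}
Every class is generic for the \emph{standard choice}
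$$\sigma_0(a):=\sort(a+\delta)-\delta.$$
For any choice $\sigma$, there is a choice $\sigma'$ which agrees with $\sigma$ on the generic classes
of $\sigma$ and for which every class is generic.
\end{Lem}

\begin{proof}
The map $\sort$ commutes with permuting the blocks. By \eqref{eq_shift}, $\sigma_0$ therefore satisfies
\eqref{eq_gen} for all $a$. Take $\sigma'=\sigma$ on the generic classes of $\sigma$, and
$\sigma'=\sigma_0$ on the others. Both sets are stable, so $\sigma'$ satisfies \eqref{eq_gen} for all $a$.
\end{proof}

\subsection{The morphism}

\begin{Def}
For $\mu\in\Lambda$ define $\tau(\mu)\in\prod_iY_{n_i}$ by the first formula below. For a choice of
representatives $\sigma$ define $\Phi_\sigma:S_{\hL}\to X_{\hL}$ by the second:
\begin{equation}\label{eq_tau}
\tau(\mu)_i=\Big[\sum_{j=1}^{n_i}(\mu+\rho)^{(i)}_j\,q^{j-1}\Big],\qquad
\Phi_\sigma(a,z)=\big(\tau(\sigma(a)),z\big).
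\end{equation}
\end{Def}

This is a morphism of $\bbF_q$-schemes, since it maps each copy of $\bbG_m^k$ identically to a copy of
$\bbG_m^k$. On $S_{\hL,\gen}$ it gives the morphism of \cite[4.4]{S26}. Indeed, the inertial type used
there is defined by the element $s_{\mathrm{cox},\mu+\rho}$ attached to the standard cycles of the
blocks. On a block of size $m$, the entries of this element are the Frobenius conjugates of
$\zeta_{q^m-1}^h$, where $\zeta_{q^m-1}$ is the value of $\omega_m$ on a fixed generator of tame inertia
and $h$ is the sum in \eqref{eq_tau}.

\begin{Prop}\label{prop_i}
The restriction of $\Phi_\sigma$ to $S_{\hL,\gen}$ is $W(\bfL)$-equivariant. It extends to an
equivariant morphism $S_{\hL}\to X_{\hL}$.
\end{Prop}

\begin{proof}
The blocks of $w\bullet\mu+\rho=w(\mu+\rho)$ are those of $\mu+\rho$, permuted by $w$. Hence
$\tau(w\bullet\mu)=w\tau(\mu)$. The first claim now follows from \eqref{eq_gen}. For the second, take
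$\Phi_{\sigma'}$ with $\sigma'$ as in \ref{lem_lift}.
\end{proof}

\subsection{Blocks of size at most two}

\begin{Prop}\label{prop_ii}
If all $n_i\le2$, then $\Phi_{\sigma_0}$ is an equivariant isomorphism $S_{\hL}\iso X^\reg_{\hL}$.
\end{Prop}

\begin{proof}
We have $\sigma_0(a)+\rho=\sort(a+\delta)+\rho_\bfL$, and translation by $\delta$ permutes $A^n/W_\bfL$.
So it suffices to show, for $m=1,2$, that
$$(b_1,\dots,b_m)\longmapsto\Big[\sum_j(b_j+m-j)\,q^{j-1}\Big]$$
is a bijection from the tuples $q-2\ge b_1\ge\dots\ge b_m\ge0$ to $Y_m^\reg$. This is clear for $m=1$.

A residue modulo $q^2-1$ can be written uniquely as $u+qv$ with $0\le u,v\le q-1$, not both equal to
$q-1$. Multiplication by $q$ exchanges $u$ and $v$. So the regular orbits correspond to the pairs
$q-1\ge u>v\ge0$. These are exactly the pairs $(b_1+1,b_2)$.
\end{proof}

\begin{Rem}\label{rem_sharp}
(1) For $\bfL=GL_2$, the schemes $S_{\hL}$ and $X^\reg_{[\hL]}$ have $q(q-1)/2$ components. The scheme
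$X_{[\hL]}$ has $q-1$ more, namely those with $u=v$. This is why the regular part appears in the
theorem. When $\bfL$ is the torus, the two targets coincide.

(2) For $\bfL=GL_3$, the scheme $S_{\hL}$ has $(q^3-q)/6$ components and $X^\reg_{[\hL]}$ has
$(q^3-q)/3$. So there is no such isomorphism.

(3) It is asked in \cite[4.4]{S26} whether the morphism depends on the choice of representatives. It
does. For $\bfL=GL_2$ and $q\ge3$, the weights $(1,0)$ and $(0,1)$ represent the same class. The first
gives the regular orbit $[2]$, and the second gives the non-regular orbit $[1+q]$.
\end{Rem}

\section{Application to pro-$p$-Iwahori Hecke algebras}

\subsection{The center}

Let $\bfT\subset GL_n$ be the diagonal torus and $\bbT=\bfT(\bbF_q)$. A uniformizer of $F$ identifies
$\bfT(F)/\bfT(1+m_F)$ with $\bbT\times\Lambda$, compatibly with $W$. We take the Bernstein elements
$E(\lambda)$ for the antidominant orientation, as in \cite{S26}. Put
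$\ell(\lambda)=\sum_{i<j}|\lambda_i-\lambda_j|$.

\begin{Th}[Vign\'eras]\label{th_vigneras}
The algebra $\cH$ has a commutative subalgebra
$\cA=\bigoplus_{\lambda\in\Lambda}\bbF_q[\bbT]E(\lambda)$, free over $\bbF_q[\bbT]$ on the $E(\lambda)$,
with $E(0)=1$ and
$$E(\lambda)E(\lambda')=q^{(\ell(\lambda)+\ell(\lambda')-\ell(\lambda+\lambda'))/2}E(\lambda+\lambda').$$
If $W$ acts on $\cA$ through its actions on $\bbT$ and $\Lambda$, then $Z=\cA^W$.
\end{Th}

See \cite[Cor.~5.28]{V16} for the subalgebra, and \cite[Thm.~4]{V05} or \cite[Thm.~1.3]{V14} for the
center. Since $q=0$ in $\bbF_q$, the product $E(\lambda)E(\lambda')$ equals $E(\lambda+\lambda')$ if
$(\lambda_i-\lambda_j)(\lambda'_i-\lambda'_j)\ge0$ for all $i,j$, and it vanishes otherwise. The
characters of $\bbT$ are the maps $t\mapsto\prod_jt_j^{a_j}$ with $a\in A^n$. Evaluation at these
characters identifies $\bbF_q[\bbT]$ with $R$.

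\begin{Prop}\label{prop_center}
Let $\pi:\cA\to R[\Lambda^-]$ be the $R$-linear map which sends $E(\lambda)$ to $e^\lambda$ if $\lambda$
is antidominant, and to $0$ otherwise. It is a ring homomorphism, and it restricts to an isomorphism
$Z\iso B$.
\end{Prop}

\begin{proof}
If $\lambda$ and $\lambda'$ are antidominant, then $E(\lambda)E(\lambda')=E(\lambda+\lambda')$. Suppose
instead that $\lambda_d>\lambda_{d+1}$ for some $d$. Then either $E(\lambda)E(\lambda')=0$, or
$\lambda'_d\ge\lambda'_{d+1}$ and $\lambda+\lambda'$ is not antidominant. In both cases $\pi$ kills the
product. So $\pi$ is multiplicative.

An element $\sum f_\lambda E(\lambda)$ is $W$-invariant if and only if $f_{w\lambda}=wf_\lambda$ for all
$w$ and $\lambda$. Each orbit in $\Lambda$ has exactly one antidominant member. So an invariant element
amounts to a finitely supported family $f_\lambda\in R^{W_\lambda}$, $\lambda\in\Lambda^-$, that is, to
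an element of $B$.
\end{proof}

\subsection{Galois parametrization of the strata of the center}

\begin{Pt}
By \ref{prop_center} we have $\Xi=S$. We put $\Xi_\bfL=S_{\hL}$ and $\Xi_{\bfL,\gen}=S_{\hL,\gen}$.

These are the strata of \cite[2.5, 2.6, 5.7]{S26}, with the same coordinates. There, the stratum is the
image in $\Xi$ of $A^n\times O_\bfL$ under the map defined by $\pi$, where $O_\bfL$ is the torus orbit
in $\Spec\bbF_q[\Lambda^-]$ indexed by $\bfL$. This orbit is the locus where $\theta_d\ne0$ precisely
for $d\in D\cup\{0\}$, and its coordinates are the $z_i$.
\end{Pt}

\begin{Pt}
Compose $\Phi_\sigma$ with the quotient map $X_{\hL}\to X_{[\hL]}$. Part (i) of the theorem then follows
from \ref{lem_lift} and \ref{prop_i}. Taking quotients by $W(\bfL)$ in \ref{prop_ii} gives the
isomorphism in (ii). It remains to compare with $\sL_\zeta$.
\end{Pt}

\subsection{The case of $GL_2$}

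Let $n=2$, and write $\Phi:\Xi_\bfL\to X^\reg_{[\hL]}$ for the morphism given by $\sigma_0$.

\begin{Lem}\label{lem_formula}
Write $a\in A^2$ as $(r+s,s)$ with integers $r,s$ and $0\le r\le q-2$. The representation attached to
$\Phi(a,z)$ is
$$V_2(r+1,z)\otimes\omega^s\quad\text{if }\bfL=\bfG,\qquad
\big(V_1(r+1,z_1)\oplus V_1(0,z_2)\big)\otimes\omega^s\quad\text{if }\bfL=\bfT.$$
\end{Lem}

\begin{proof}
For $\bfL=\bfT$ we have $\tau(\sigma(a))=(r+s+1,s)$ in $A^2$, whatever $\sigma$ is.

Let $\bfL=\bfG$. By \eqref{eq_twist}, we must show that $\tau(\sigma_0(a))=[h]$ with $h=r+s+1+qs$. We
may assume $0\le s\le q-2$. If $r+s\le q-2$, then $\sigma_0(a)=(r+s,s)$ and we are done. Otherwise
$\sigma_0(a)=(s,r+s-q+1)$, and $s+1+q(r+s-q+1)\equiv qh$ modulo $q^2-1$.
\end{proof}

Thus $\Phi$ is also the morphism given by any representatives with $0\le\mu_1-\mu_2\le q-2$, which are
the ones used in \cite[4.5]{S26}.

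\begin{Pt}\label{pt_PS}
Assume that $p$ is odd, and extend scalars to $\Fbar$. A pair $(c,u)\in A\times\Fbar^\times$ will stand
both for a central character and for the Galois character which is $\omega^c$ on $I$ and $u$ on
$\varphi$. For $\zeta=(c,u)$, the $\zeta$-part of $\Xi$ is defined by $a_1+a_2=c$ and $\theta_0=u$. The
$\zeta$-part of $X^\reg_{[\hL]}$ is the fibre of the determinant over $\omega\zeta$.

Twisting by $\eta=(c,u)$ acts on $\Xi$ by $a\mapsto a+(c,c)$ and
$e^\lambda\mapsto u^{\lambda_1+\lambda_2}e^\lambda$. It acts on representations by tensor product. It
replaces $\zeta$ by $\zeta\eta^2$, so every $\zeta$ is a twist of one of the two \emph{basic}
characters $(0,1)$ and $(-1,1)$.

For basic $\zeta=(c,1)$, the scheme $\Xi_\zeta$ is covered, through $\pi$, by affine lines $\ell_a$ with
coordinate $x=\theta_1$, one for each $a\in A^2$ with $a_1+a_2=c$. The origins lie in $\Xi_\bfG$ and the
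other points in $\Xi_\bfT$. In the usual notation, $\ind(\omega_2^h)=V_2(h,1)$, and
$\unr(x)=V_1(0,x^{-1})$ is the unramified character sending $\varphi^{-1}$ to $x$.

We use the construction of P\'epin and Schmidt in the following form. For the formulas, and for the
labelling of the lines, we follow the account of \cite{PS25} given in \cite[4.5]{S26}, merging its cases
into one. For the outer components and for twisting see also \cite[1.1, 1.2]{PS20} and \cite{D26}.

\begin{itemize}
\item[(a)] For basic $\zeta=(c,1)$, the irreducible representations form a finite reduced subscheme of
$X(q)_\zeta$. Its complement has one component for each unordered pair $c_1,c_2\in A$ with
$c_1+c_2=c+1$, parametrizing the representations
$\unr(x)\omega^{c_1}\oplus\unr(x^{-1})\omega^{c_2}$. This component is $\bbG_m$ with coordinate $x$ if
$c_1\ne c_2$, and $\bbA^1$ with coordinate $x+x^{-1}$ if $c_1=c_2$.

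\item[(b)] For basic $\zeta$ and $0\le r\le q-2$, the morphism $\sL_\zeta$ sends the point $x$ of
$\ell_{(r+s,s)}$ to
$$\ind(\omega_2^{r+1})\otimes\omega^s\quad\text{if }x=0,\qquad
\big(\unr(x)\omega^{r+1}\oplus\unr(x^{-1})\big)\otimes\omega^s\quad\text{if }x\ne0.$$

\item[(c)] For general $\zeta$, the parametrized curve $X(q)_\zeta$ and the morphism $\sL_\zeta$ are
obtained from a basic case by twisting.
\end{itemize}
\end{Pt}

\begin{Prop}\label{prop_PS}
Matching the points which carry the same representation defines an isomorphism $j$ from the
$\zeta$-part of $X^\reg_{[\hL]}$ to the irreducible locus of $X(q)_\zeta$ if $\bfL=\bfG$, and to the
reducible locus if $\bfL=\bfT$. On the $\zeta$-part of $\Xi_\bfL$ one has $\sL_\zeta=j\circ\Phi$.
\end{Prop}

\begin{proof}
Twisting by $(c,u)$ adds $c$ to $s$ and multiplies $z_i$ by $u^{n_i}$. By \ref{lem_formula} and
\eqref{eq_twist}, $\Phi$ commutes with twisting. By (c), we may therefore assume that $\zeta$ is basic.

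For $\bfL=\bfG$, the source and target of $j$ are finite and reduced, and they have the same points by
\ref{lem_irr}. For $\bfL=\bfT$, the component of $X_{[\hT]}$ indexed by $\{c_1,c_2\}$ is $\bbG_m^2$ if
$c_1\ne c_2$. If $c_1=c_2$, it is
$$\bbG_m^2/S_2=\Spec\Fbar[z_1+z_2,(z_1z_2)^{\pm1}].$$
Setting $z_1z_2=1$ and $x=z_2$ gives the curves of (a), with their coordinates and their
representations. So $j$ is an isomorphism.

The origin of $\ell_a$ is the point $(a,1)$ of $\Xi_\bfG$. A point $x\ne0$ of $\ell_a$ is the point of
$\Xi_\bfT$ with $z_2=\theta_1=x$ and $z_1=\theta_0/\theta_1=x^{-1}$. Substituting these values in
\ref{lem_formula} gives (b). So $\sL_\zeta$ and $j\circ\Phi$ agree on $\Fbar$-points. Their source is
reduced and their target is separated, hence they are equal.
\end{proof}

Since $\Phi$ is surjective, the equation $\sL_\zeta=j\circ\Phi$ determines $j$. So $j$ descends to
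$\bbF_q$ whenever $\zeta$ and $\sL_\zeta$ are defined over $\bbF_q$. This completes the proof of the
theorem.

\end{document}
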